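\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\undt}[1]{\underline{t}_{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\It}{It}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
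\newtheorem{Definition}[Theorem]{Definition}

\title[The sum-shuffle algebra]{Linear relations in the sum-shuffle algebra of zeta values in Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, Tate algebras, Function field arithmetic}

\begin{document}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous d\'eterminons toutes les relations lin\'eaires, sur $\FF_q(\theta)$ et sur $\FF_p$, entre les valeurs z\^eta multiples de Pellarin dans les alg\`ebres de Tate. Nous obtenons des bases explicites et des formules de dimension, en tout poids et pour un nombre quelconque de variables.
\end{abstract}

\maketitle

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Pellarin's sum-shuffle formula and its extensions reduce products of multiple zeta values in Tate algebras to linear combinations of such values. We determine all the linear relations between these values, over $\FF_q(\theta)$ and over $\FF_p$. We obtain explicit bases and dimension formulas for every $q$, every weight and every number of variables. For fewer than $q$ variables we also compute the dimensions over $\FF_q(\theta,t_1,\ldots,t_s)$.
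\end{abstract}

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$. We set $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$, and we write $\CC_\infty$ for a completed algebraic closure of $K_\infty$. A finite subset $U\subset\NN^*=\{1,2,\ldots\}$ gives a family of variables $\undt{U}=(t_j)_{j\in U}$ and a semi-character $\sigma_U(a)=\prod_{j\in U}a(t_j)$. With $A^+(d)$ the set of monic polynomials of degree $d$, the twisted power sums and the zeta values in Tate algebras are
$$S_d(n;\sigma_U)=\sum_{a\in A^+(d)}\frac{\sigma_U(a)}{a^n},\qquad \zeta_A(n;\sigma_U)=\sum_{d\geq0}S_d(n;\sigma_U).$$
Their multiple versions were introduced in \cite{PEL3}.

The main theorem of Pellarin's paper \cite{PEL} writes $\zeta_A(1;\sigma_U)\zeta_A(1;\sigma_V)$ as an explicit combination of multiple zeta values of weight two. It follows that the $\FF_p$-span of the multiple zeta values is an algebra. Le and Nguyen \cite{LN} extended the formula to arbitrary weights. These formulas turn polynomial relations into linear ones, so the remaining problem is to find the linear relations.

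When there is no variable we are dealing with Thakur's multiple zeta values, and the answer is known. In the next theorem, the spanning property is due to Ngo Dac \cite{ND}. The linear independence is due to Chang, Chen and Mishiba \cite{CCM} and to Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP}.

\begin{Theorem}\label{thakurbasis}
For $w\geq1$, the values $\zeta_A(n_1,\ldots,n_r)$ with $\sum_in_i=w$, $n_i\leq q$ for all $i$ and $n_r<q$ form a basis of the $K$-span of Thakur's multiple zeta values of weight $w$.
\end{Theorem}

The first $\FF_p$-linear relation between Thakur's values was found by Im, Kim and Ngo Dac \cite{IKN}. All such relations were then determined by Hu, Huang, Lai and Li \cite{HHLL} (see also \cite{HU}). In the presence of a set of variables $\Sigma\neq\emptyset$, we know only of partial results. Some relations for few variables are given in \cite[\S5]{PEL}. Gezmi\c{s} and Pellarin \cite{GP} proved that the $K$-algebra of multiple zeta values is graded by weight and type. They also described its submodule of trivial values when $|\Sigma|<q$, and the main results of \cite{LN} concern the same submodule.

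In this paper we solve the problem over $K$ and over $\FF_p$, with no condition on $q$, on the weight or on $\Sigma$ (Theorems \ref{main} and \ref{relations}). The difficulty for $|\Sigma|\geq q$, pointed out in the introduction of \cite{GP}, is that a non-zero value may vanish at all the points $t_j=\theta^{q^{k_j}}$, $k_j\geq0$, so that interpolation loses information. We isolate the lost part in an explicit algebra $\cT$, and we treat the rest as iterated sums over a difference field. Theorem \ref{thakurbasis} is the only diophantine result that we use.

\section{The results}

\begin{Definition}{\em
An {\em array} is a matrix
$$\cC=\begin{pmatrix}U_1&\cdots&U_r\\ n_1&\cdots&n_r\end{pmatrix},\qquad r\geq0,$$
where the $n_i$ are positive integers and the $U_i$ are pairwise disjoint, possibly empty, finite subsets of $\NN^*$. Its {\em depth} is $r$, its {\em weight} is $\sum_in_i$ and its {\em type} is $\bigsqcup_iU_i$. It is {\em reduced} if all the $n_i$ are at most $q$ and its last column is not $\binom{\emptyset}{q}$. It is {\em almost reduced} if all the $n_i$ are at most $2q$ and at most one of them exceeds $q$. The associated {\em multiple zeta value} is
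$$\zeta_A(\cC)=\sum_{d_1>\cdots>d_r\geq0}S_{d_1}(n_1;\sigma_{U_1})\cdots S_{d_r}(n_r;\sigma_{U_r}),$$
equal to $1$ if $r=0$.}
\end{Definition}

These are the values defined in \cite{PEL}. We do not consider the variant with repeated variables of \cite{GP}. For a ring of scalars $R$, we denote by $\cZ_{w,\Sigma}(R)$ the $R$-span of the values of weight $w$ and type $\Sigma$.

\subsection{Bases and dimensions}

Consider a family of vector spaces indexed by $(w,\Sigma)$, whose dimension $m_{w,s}$ depends only on $w$ and $s=|\Sigma|$. Its {\em generating series} is $\sum_{w,s}m_{w,s}x^wz^s/s!$. We set
$$\gamma=e^z(x+x^2+\cdots+x^q).$$

\begin{Theorem}\label{main}
For all $w$ and $\Sigma$, the values $\zeta_A(\cC)$ with $\cC$ reduced of weight $w$ and type $\Sigma$ form a basis of $\cZ_{w,\Sigma}(K)$. The generating series of the spaces $\cZ_{w,\Sigma}(K)$ and $\cZ_{w,\Sigma}(\FF_p)$ are, respectively,
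$$\frac{1-x^q}{1-\gamma}\qquad\text{and}\qquad\frac{1}{1-\gamma}+\frac{x^q\gamma}{(1-\gamma)^2}.$$
\end{Theorem}

The two series count the reduced and the almost reduced arrays. In particular, for every $\Sigma$, the values of a given weight $w\leq2q$ are linearly independent over $\FF_p$, and there is exactly one relation, up to a scalar, in weight $2q+1$. Also, if $\Sigma\neq\emptyset$, the expansion in Pellarin's formula is the only possible one, even with coefficients in $K$.

\subsection{The relations}

We set $l_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ and $\ell=l_1$. Let $\sx_d$ and $\sy_{j,d}$, for $d\geq0$ and $j\in\NN^*$, be commuting indeterminates. For an array $\cC$ and an expression $f$ depending on $d_1,\ldots,d_r$, we consider the formal series
$$[\cC;f]=\sum_{d_1>\cdots>d_r\geq0}f\cdot\prod_{i=1}^r\Big(\sx_{d_i}^{n_i}\prod_{j\in U_i}\sy_{j,d_i}\Big),\qquad [\cC]=[\cC;1].$$
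We define $[\cC;f]^\star$ and $[\cC]^\star$ in the same way, summing over $d_1\geq\cdots\geq d_r\geq0$. The series $[\cC]$ form a basis of an $\FF_p$-vector space $\fH$. The series $[\cC]^\star$ is the sum of the $[\cC']$ obtained by merging adjacent columns of $\cC$ in all possible ways, so the $[\cC]^\star$ form a second basis. We define a linear map $\lambda$ on $\fH$ by
$$\lambda[\cC]=\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r l_{d_i}^{1-n_i}S_{d_i}(1;\sigma_{U_i}).$$
The sum-shuffle formula gives a unitriangular matrix over $\FF_p$ that expresses the $\zeta_A(\cC)$ in terms of the $\lambda[\cC]$ (Lemma \ref{change}). Finding the relations between multiple zeta values is therefore the same as finding the kernel of $\lambda$.

With the conventions $d_0=\infty$ and $d_{r+1}=0$ we set, for $1\leq i\leq r+1$,
$$\alpha_i=\sum_{d_i\leq m<d_{i-1}}\sx_m^q,\qquad \beta_i=\sum_{d_i<m\leq d_{i-1}}\sx_m\sum_{0\leq m'<m}\sx_{m'}^{q-1}.$$
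Sorting the summation indices expands $[\cC;\alpha_i]$, $[\cC;\beta_i]$ and $[\cC;\alpha_i\beta_j]$ as finite sums of series $[\cC']$.

\begin{Theorem}\label{relations}
In each weight $w$ and type $\Sigma$, the following properties hold.
\begin{enumerate}
\item The kernel of $\lambda$ on $K\otimes\fH$ is spanned by the elements $[\cC;\alpha_i-\ell\beta_i]$.
\item The kernel of $\lambda$ on $\fH$ is spanned by the elements $[\cC;\alpha_i\beta_j-\beta_i\alpha_j]$ with $i<j$.
\item The values $\lambda[\cC]^\star$ with $\cC$ almost reduced form a basis of $\cZ_{w,\Sigma}(\FF_p)$.
\end{enumerate}
\end{Theorem}

For the empty array, (1) gives Thakur's relation $\zeta_A(q)=\ell\zeta_A(1,q-1)$ of \cite{THA}. For $\Sigma=\emptyset$, the relations in (1) are those of \cite{IKN}, which go back to Todd \cite{TOD}, and (2) and (3) are the theorems of \cite{HHLL}. The shape of our statement is taken from these works. The main step of the proof is the next result.

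\begin{Theorem}\label{free}
For every $\Sigma$, the module $\sum_w\cZ_{w,\Sigma}(K)$ is free over the algebra $\sum_w\cZ_{w,\emptyset}(K)$ of Thakur's values. It has a basis of homogeneous elements which are linearly independent over $\CC_\infty$.
\end{Theorem}

The method also applies when the coefficients depend on the variables, which is the setting of \cite[\S5]{PEL}. Here we treat only the case $|\Sigma|<q$.

\begin{Theorem}\label{few}
Modulo $z^q$, the generating series of the spaces $\cZ_{w,\Sigma}(K(\undt{\Sigma}))$ is
$$\left(1-\frac{x(1-x^{q-1})(e^{(1-x)z}-x)}{(1-x)^2(1-x^q)}\right)^{-1}.$$
\end{Theorem}

For example, if $q>2$ and $1\leq s<q$, the $2^s+1$ values of weight two span a space of dimension $2^s+2-s$. The $s-1$ independent relations in this weight found in \cite[\S5]{PEL} thus generate all the relations.

\section{Sum-shuffle relations for partial sums}

\subsection{The algebra of partial sums}

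We fix $\Sigma$. A {\em sequence of type} $U\subset\Sigma$ is a sequence $f=(f_d)_{d\geq0}$ in $\CC_\infty[\undt{U}]$. We work in the direct sum, over $U\subset\Sigma$, of the spaces of such sequences. It is a commutative algebra: sequences of disjoint types are multiplied term by term, and the product is zero if the types meet. We set
$$(\phi f)_d=f_{d+1},\qquad \Delta=\phi-1,\qquad \Big(\int f\Big)_d=\sum_{m<d}f_m,$$
and we write $f_\infty$ for the limit of $f$ when it exists. The {\em iterated sum} of a word $g_1\cdots g_r$ of sequences is defined by $\It(\emptyset)=1$ and $\It(g_1\cdots g_r)=\int g_1\It(g_2\cdots g_r)$.

We write $S(n,U)$ for the sequence $(S_d(n;\sigma_U))_d$, and we set $s_U=S(1,U)$ and $P=s_\emptyset$. By Carlitz, $P_d=1/l_d$. The sequence $S(n,U)$ tends to zero uniformly on bounded sets, by the following standard argument. Write $a=\theta^d(1+c_1\theta^{-1}+\cdots+c_d\theta^{-d})$ and expand $\sigma_U(a)a^{-n}$ in monomials in the $c_i$. Only the monomials that contain every $c_i$ survive the summation, and $\sigma_U(a)$ supplies at most $|U|$ of the $c_i$. Hence $S_d(n;\sigma_U)$ has Gauss norm at most $|\theta|^{-(1+2+\cdots+(d-|U|))}$, and its degree in each variable is at most $d$.

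Let $\cS$ be the $\FF_p$-span of the sequences $P^{n-1}s_U$, $n\geq1$, to which we give the weight $n$. We set
$$\Lambda[\cC]=\It\big((P^{n_1-1}s_{U_1})\cdots(P^{n_r-1}s_{U_r})\big).$$
This sequence converges uniformly on bounded sets to the entire function $\lambda[\cC]$. We denote by $\cH$ the $\FF_p$-span of the $\Lambda[\cC]$, and by $\cH^r$ the span of those of depth at least $r$. We use the notations $\cH(R)$ and $\cH_{w,U}(R)$ as for $\cZ$.

We recall the formula of Le and Nguyen \cite[\S1]{LN}. The case $m=n=1$ is Pellarin's.

\begin{Theorem}[Le and Nguyen]\label{product}
For $U\cap V=\emptyset$ and $m,n\geq1$,
$$S(m,U)S(n,V)=S(m+n,U\sqcup V)+\sum f_{j,J}\,S(m+n-j,I)\int S(j,J).$$
The sum runs over $0<j<m+n$ and $I\sqcup J=U\sqcup V$ with $|J|\equiv j\pmod{q-1}$, and
$$f_{j,J}=(-1)^{|J|+m-1}\binom{j-1}{m-1}\mathbf{1}_{J\subset U}+(-1)^{|J|+n-1}\binom{j-1}{n-1}\mathbf{1}_{J\subset V}.$$
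\end{Theorem}

We take $m=n=1$ and subtract the formula for $(U\sqcup V,\emptyset)$ from the formula for $(U,V)$. This gives
\begin{equation}\label{ss}
s_Us_V=Ps_{U\sqcup V}+\sum_{\substack{I\sqcup J=U\sqcup V,\ J\not\subset U,\ J\not\subset V\\ |J|\equiv1\ (\mathrm{mod}\ q-1)}}s_I\int s_J.
\end{equation}
All the inclusions and expansions below respect weights and types.

\begin{Lemma}\label{change}
We have $\cH^r\cH\subset\cH^r$, so $\cH$ is an algebra. For every array $\cC$, the difference $\zeta_A(\cC)-\lambda[\cC]$ is an $\FF_p$-combination of values $\lambda[\cC']$ with $(n_i')$ lexicographically smaller than $(n_i)$.

Suppose that all the $n_i$ are at most $q$. Then each $\cC'$ either has greater depth than $\cC$, or has the same depth and $(|U'_i|)$ lexicographically smaller than $(|U_i|)$. If moreover $\cC$ has empty type, then $\zeta_A(\cC)=\lambda[\cC]$.
\end{Lemma}

\begin{proof}
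Let $f=\int af'$ and $h=\int bh'$, with $a,b\in\cS$, $f'\in\cH^{r-1}$ and $h'\in\cH$. Then
$$fh=\int(af'h+bfh'+abf'h'),$$
and $ab\in\cS\cH$ by (\ref{ss}). The first claim follows by induction on the total weight.

Next we apply Theorem \ref{product} to $S(n-1,U)\cdot P$. By induction on $n$ we obtain
\begin{equation}\label{letter}
S(n,U)-P^{n-1}s_U\in\sum_{1\leq i<n}\ \sum_{I\subset U}P^{i-1}s_I\,\cH.
\end{equation}
If $n\leq q$, a term with $J=\emptyset$ requires $j=n-1=q-1$, and its coefficient is $(-1)^{q-2}+1=0$. In that case only proper subsets $I\subsetneq U$ occur in (\ref{letter}). We now substitute (\ref{letter}) for the first letter of $\It(S(n_1,U_1)\cdots S(n_r,U_r))$. The remaining claims follow by induction on $r$, using $\cH^{r-1}\cH\subset\cH^{r-1}$.
\end{proof}

\subsection{Reduction of arrays}

We introduce three sequences of empty type:
$$y=(\theta^{q^{d+1}})_d,\qquad \eta=\ell^{-1}(\theta^q-y)P^{q-1},\qquad\kappa=\ell P\eta.$$
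From $\phi y=y^q$ and $\phi P=P/(\theta-y)$ we get
\begin{equation}\label{etakappa}
\eta_0=\kappa_0=0,\qquad\Delta\eta=P^{q-1},\qquad\phi\kappa=P^q.
\end{equation}
Thus $\eta=\int P^{q-1}$ has weight $q-1$, and $\kappa=\int(P^q-\ell P\eta)$ has weight $q$. Also, $\kappa_\infty=0$.

The term $\Lambda[\cC;f]_d$ is computed by replacing, in $f$, each $\sx_m$ by $P_m$ if $m<d$ and by $0$ otherwise. Since $\ell P_m\eta_m=P_{m-1}^q$ for $m\geq1$, we find
\begin{equation}\label{carry}
\Lambda[\cC;\alpha_1-\ell\beta_1]=\kappa\Lambda[\cC],\qquad\Lambda[\cC;\alpha_i-\ell\beta_i]=0\quad(i\geq2).
\end{equation}
Without truncation, the substitution $\sx_m=P_m$ makes $\alpha_i$ equal to $\ell\beta_i$ for every $i$. Hence $\lambda$ annihilates all the elements listed in Theorem \ref{relations} (1) and (2).

\begin{Lemma}\label{reduction}
In each weight and type, the following properties hold.
\begin{enumerate}
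\item Modulo the $\FF_p[\ell]$-span of the $[\cC';\alpha_i-\ell\beta_i]$, every $[\cC]$ is an $\FF_p[\ell]$-combination of reduced arrays which have either greater depth than $\cC$ or the same first row.
\item The space $\fH$ is spanned by the $[\cC';\beta_i]$ and the $[\cC]^\star$ with $\cC$ reduced.
\item The space $\fH$ is spanned by the $[\cC';\alpha_i\beta_j-\beta_i\alpha_j]$ and the $[\cC]^\star$ with $\cC$ almost reduced.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cC$ have depth $r$. Let $E_k$ be the operation which adds $1$ to $n_k$, with $E_0=E_{r+1}=0$, and set $F_i=\sum_{k\geq i}E_k^{q-1}$. We abbreviate a column $\binom{\emptyset}{n}$ to $n$.

(1) We use the order of \cite{IKN}. For $i\leq r$ we have, modulo arrays of depth greater than $r$,
$$[\cC;\alpha_i-\ell\beta_i]\equiv(E_i^q-\ell E_{i-1}F_i)[\cC].$$
Moreover,
$$[\cC;\alpha_{r+1}-\ell\beta_{r+1}]=[\cC,q]-\ell[E_r\cC,q-1]-\ell[\cC,1,q-1].$$
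So an array which is not reduced can be replaced by arrays of greater depth, and by arrays with the same first row and a lexicographically greater second row. There are finitely many arrays of given weight and type, so the process stops.

(2) The factors $\alpha_i$ and $\beta_i$ vanish when $d_{i-1}=d_i$. Hence $[\cC;\beta_i]^\star$ and $[\cC;\alpha_i\beta_j-\beta_i\alpha_j]^\star$ are sums of unstarred elements of the same kind, and we may use them.

To expand them in the starred basis, we write each sum over a half-open interval as the sum over the closed interval minus an end term. The closed sum adds a column. Thus, modulo starred arrays of depth greater than $r$, the factor $\alpha_i$ acts as $-E_{i-1}^q$. The factor $\sum_{m'<d_i}\sx_{m'}^{q-1}$, cut along the intervals $[d_{k+1},d_k)$, acts as $-F_i$. Therefore $\beta_i$ acts as $E_iF_i$. No step lowers the depth, so a product of factors acts as the product of the operators.

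We order the arrays by depth and then by $\sum_kk^2n_k$. The unique smallest term of $E_iF_i$ is $E_i^q$, and this eliminates the arrays with some $n_i>q$. A last column $q$ is eliminated by
$$[\cC;\beta_{r+1}]^\star=[\cC,1,q-1]^\star-[\cC,q]^\star.$$

(3) For $1\leq i<j\leq r+1$, the factor $\alpha_i\beta_j-\beta_i\alpha_j$ acts as
$$E_{j-1}^qE_iF_i-E_{i-1}^qE_jF_j.$$
Its unique smallest term is $E_i^qE_{j-1}^q$, because $i^2+(j-1)^2<(i-1)^2+j^2$. Every array which is not almost reduced has the form $E_i^qE_{j-1}^q\cC$.
\end{proof}

\section{Further properties of the sums $s_U$}

For $|U|<q$ one has Perkins' formula $S_d(1;\sigma_U)=l_d^{-1}\prod_{j\in U}b_d(t_j)$, where $b_d(t)=\prod_{i=0}^{d-1}(t-\theta^{q^i})$ (see \cite[\S5]{PEL}). We need a version of it for all $U$. For $k\geq1$ we set $v_{k,0}=0$ and
$$v_{k,d}(t)=\prod_{i=1}^{d-1}\frac{t-\theta^{q^{i-k}}}{\theta^{q^{-k}}-\theta^{q^{i-k}}},\qquad d\geq1.$$
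Let $B_j=(b_d(t_j))_d$ and $v_{j,k}=(v_{k,d}(t_j))_d$. These are sequences of type $\{j\}$. A direct computation gives
\begin{equation}\label{vrec}
\phi v_{j,1}=P^{1/q}B_j,\qquad\Delta v_{j,k}=P^{(q-1)/q^{k+1}}\phi v_{j,k+1}.
\end{equation}
In terms of the series $N_j(X)=-\sum_{k\geq1}v_{j,k}X^{q^{-k}}$, this reads
\begin{equation}\label{Nrec}
(\phi N_j)(X-P^{q-1}X^q)=N_j(X)+PB_jX.
\end{equation}
We compute with Hahn series in $X^{-1}$ with exponents in $\ZZ[1/p]$. The {\em integral part} of such a series is the sum of its terms with integral exponent. Let $T(X)=\sum_{m,J}T_{m,J}X^m$ be the integral part of $\prod_{j\in\Sigma}(1+N_j(X))$. Explicitly, for $J\subset\Sigma$ and $m\geq0$,
$$T_{m,J}=(-1)^{|J|}\sum_{\substack{(k_j)\in(\NN^*)^J\\ \sum_jq^{-k_j}=m}}\ \prod_{j\in J}v_{j,k_j}.$$
This sum is finite. Apart from $T_{0,\emptyset}=1$, it vanishes unless $m\geq1$, $|J|\geq q$ and $m\equiv|J|\pmod{q-1}$.

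\begin{Lemma}\label{Tlemma}
We have $T(X+X')=T(X)T(X')$ and
\begin{equation}\label{sT}
\sum_{U\subset\Sigma}s_U=P\,T(1/P)\prod_{j\in\Sigma}(1+B_j).
\end{equation}
If $|J|\geq2$ and $|J|\equiv1\pmod{q-1}$, then $\int s_J=-T_{1,J}$.
\end{Lemma}

In the limit, the last formula is an identity of the kind conjectured by Pellarin and studied by Le and Ngo Dac \cite{LND}.

\begin{proof}
The $N_j$ are additive, and products of two sequences of type $\{j\}$ vanish. Hence $\prod_j(1+N_j(X))$ turns sums into products. The terms of $(X+X')^\rho$ have integral exponents in both variables if $\rho\in\ZZ$, and none has this property if $\rho\notin\ZZ$. This proves the first claim.

Let $A(<d)$ be the space of polynomials of degree less than $d$, and set $e_d(Z)=Z\prod_{0\neq a\in A(<d)}(1-Z/a)$. We recall some classical facts (see \cite[Chapter 3]{GOS}). The polynomial $e_d$ is $\FF_q$-linear of degree $q^d$, and
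$$e_d(\theta^d)=l_d,\qquad e_{d+1}=e_d-P_d^{q-1}e_d^q,\qquad\sum_{a\in A(<d)}\frac1{Z+a}=\frac1{e_d(Z)}.$$
The last identity shows that $\sum_{a\in A(<d)}a^k=0$ for $0\leq k<q^d-1$. The $P_ie_i(a)$ are the coefficients of the Carlitz multiplication by $a$, and
$$a(t)=\sum_{i\geq0}b_i(t)P_ie_i(a),\qquad a\in A.$$
Indeed, at $t=\theta^{q^k}$ this is the $k$-th coefficient of the functional equation of the Carlitz exponential.

We fix $d$ and take the $d$-th term of all the sequences. Set $\nu_j(Z)=\sum_{i<d}b_i(t_j)P_ie_i(Z)$. By (\ref{Nrec}) and induction on $d$, we have $N_j\circ e_d=\nu_j$. The polynomial $e_d$ has a compositional inverse $e_d^{-1}(X)=\sum_{k\geq d}c_kX^{q^{-k}}$ with $c_k\in\CC_\infty$, so $\nu_j\circ e_d^{-1}=N_j$. For a polynomial $f(Z)$, let $\langle f\rangle(X)$ be the integral part of $f(e_d^{-1}(X))$. We claim that
\begin{equation}\label{trace}
\sum_{a\in A(<d)}\frac{f(Z+a)}{Z+a}=\frac{\langle f\rangle(e_d(Z))}{e_d(Z)}.
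\end{equation}
Both sides are linear over the polynomials in $e_d(Z)$, and they agree for $f=1$. For $f=Z^i$ with $0<i<q^d$, the left-hand side is zero. So is the right-hand side, because the exponents of $e_d^{-1}(X)^i$ lie strictly between $0$ and $1$. This proves the claim.

We apply (\ref{trace}) to $f=\prod_{j\in U}(b_d(t_j)+\nu_j(Z))$, which equals $\sigma_U$ on $A^+(d)$, and we set $Z=\theta^d$. This gives the component of type $U$ of (\ref{sT}). Taking $f=\prod_{j\in J}\nu_j(Z)$ with $|J|\geq2$, and $Z=0$, we get $T_{1,J}=\sum_{0\neq a\in A(<d)}\sigma_J(a)/a$. The last claim follows.
\end{proof}

Let $\cT$ be the $\FF_p$-algebra generated by the $T_{m,J}$, where $T_{m,J}$ has weight $m$.

\begin{Proposition}\label{Tprop}
We have $\cS\cS\subset\cS\cT$, $\Delta\cT\subset\cS\cT$ and $\cT\subset\cH$.
\end{Proposition}

\begin{proof}
The first inclusion follows from (\ref{ss}) and Lemma \ref{Tlemma}. Hence $\cS\cT$ is an ideal of the ring $\cT+\cS\cT$. Set $G(X)=T(X)\prod_j(1+PB_jX)$. By Lemma \ref{Tlemma}, $G$ turns sums into products, and $PG(\mu/P)=\sum_U\mu^{|U|}s_U$ for $\mu\in\FF_q^\times$.

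We apply (\ref{trace}) in degree $d+1$, type by type, to $\prod_j(1+\nu_j(Z)+P_db_d(t_j)e_d(Z))$. We split $A(<d+1)$ into the cosets $\mu\theta^d+A(<d)$ and apply (\ref{trace}) in degree $d$ to each of them. With $X=e_d(Z)$ and $X'=X-P^{q-1}X^q$, we obtain
\begin{align*}
(\phi T)(X')&=X'\sum_{\mu\in\FF_q}\frac{G(X+\mu/P)}{X+\mu/P}\\
&=G(X)\big(1-(PX)^{q-1}\big)\Big(1+X\sum_Us_U\sum_{\mu\in\FF_q^\times}\frac{\mu^{|U|}}{\mu+PX}\Big).
\end{align*}
The inner sums lie in $\FF_p[[PX]]$, and $PB_j=s_{\{j\}}$. So the right-hand side belongs to $T(X)+\cS\cT[[X]]$, and its coefficient of $X^m$ has weight $m$. Substituting the inverse series $X=X'+P^{q-1}X'^q+\cdots$, we find that $\Delta T_{m,J}$ lies in $\cS\cT$ and has weight $m$.

The rule $\Delta(fh)=f\Delta h+h\Delta f+\Delta f\Delta h$ now gives the second inclusion. An element $f\in\cT$ of positive weight has $f_0=0$, so $f=\int\Delta f$. The third inclusion follows by induction on the weight.
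\end{proof}

\section{Linear independence over $\CC_\infty$}

\subsection{Local germs}

A {\em germ} is a sequence considered up to finitely many terms.

\begin{Lemma}\label{field}
If $Q$ is a non-zero polynomial in two variables over $\CC_\infty$, then $Q(P_d,y_d)\neq0$ for all large $d$.
\end{Lemma}

\begin{proof}
Replacing $Q$ by $\prod_{\mu\in\FF_q^\times}Q(\mu P,y)$, we may assume that it is a polynomial in $P^{q-1}$ and $y$. The function $g(u)=\prod_{i\geq0}(1-\theta u^{q^i})$ is analytic for $|u|<1$ and has infinitely many zeros. It is therefore transcendental over $\CC_\infty(u)$. The definition of $l_d$ gives $P_d^{q-1}=c\,y_d^{-1}g(1/y_d)^{q-1}$ for a constant $c\neq0$. Thus $Q(P_d,y_d)$ is the value at $1/y_d$ of a non-zero meromorphic function, and such a function has no zero in a punctured neighbourhood of $0$.
\end{proof}

The germs of $P$ and $y$ thus generate a field $L=\CC_\infty(P,y)=\CC_\infty(P,\eta)$ of transcendence degree two. Let $L'$ be its perfect closure, again a field of germs. The shift $\phi$ preserves $L$ and is an automorphism of $L'$.

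For $i\in\ZZ$, let $B_{j,i}$ be the germ $\phi^iB_j$. Let $\cL_U$ be the $L'$-span of the products $\prod_{j\in U}B_{j,i_j}$, and set $\cL=\bigoplus_U\cL_U$. We call the elements of $\cL$ {\em local}. These products are linearly independent over $L'$, because the polynomials $\prod_{j\in U}b_{i_j}(t_j)$ form a basis of $\CC_\infty[\undt{U}]$.

By (\ref{vrec}), the germ $v_{j,k}$ is an $L'$-combination of $B_{j,-1},\ldots,B_{j,-k}$ whose last coefficient is not zero. So the multilinear monomials in the $B_j$ and the $v_{j,k}$ are linearly independent over $L'$. We fix an $\FF_p$-basis $\cV$ of $\cT$, homogeneous for weight and type. By (\ref{sT}), $s_U$ is equal to $P\prod_{j\in U}B_j$ plus terms with fewer factors $B_j$. Hence:
\begin{equation}\label{indep}
\text{the $s_U\varepsilon$, with $\varepsilon\in\cV$ of type disjoint from $U$, are linearly independent over $L'$.}
\end{equation}
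We set
$$\cE=K[\eta,\kappa]\,\cT,\qquad\cI=K[\eta]\,\cS\cT=\bigoplus_{U,\varepsilon}K[P,\eta]\,s_U\varepsilon.$$
By (\ref{etakappa}) and Proposition \ref{Tprop}, we have $\cE\subset\cH(K)$, $\cI\subset\cS\cH(K)$ and
\begin{equation}\label{pair}
\cE\cE\subset\cE,\qquad\cE\cI\subset\cI,\qquad\cI\cI\subset\cI,\qquad\Delta\cE\subset\cI.
\end{equation}
By (\ref{indep}), the space $\CC_\infty\otimes_K\cI$ embeds in $\cL$. The next result determines which of its elements telescope.

\begin{Proposition}\label{telescope}
If $f\in\cL_U$ and $\Delta f\in\CC_\infty\cI$, then $f\in\CC_\infty\cE$.
\end{Proposition}

\begin{proof}
Suppose first that $U=\emptyset$, so that $f\in L'$ and $\Delta f\in P\,\CC_\infty[P,\eta]$. We expand $f$ as a Laurent series in a root of $P$, with coefficients in the perfect closure of $\CC_\infty(y)$. The operator $\Delta$ acts term by term, and a term that it annihilates is a constant. We may therefore assume that $f=Q(y)P^n$ and $\Delta f=Q_1(y)P^n$, where $n\geq1$ is an integer and $Q_1$ is a polynomial with $(q-1)\deg Q_1<n$. Then
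$$Q(y^q)=(\theta-y)^n(Q(y)+Q_1(y)).$$
If $Q\in\CC_\infty(y^{1/q^m})$ with $m\geq1$, this equation gives $Q\in\CC_\infty(y^{1/q^{m-1}})$. So $Q\in\CC_\infty(y)$. Comparing the degrees of the denominators shows that $Q$ is a polynomial, and comparing degrees then gives $(q-1)\deg Q\leq n$. Finally, $(\theta-y)^n$ divides $Q(y^q)$. Hence $f$ is a combination of the sequences
$$(\theta^q-y)^aP^n=(\ell\eta)^{qa-n}\kappa^{n-(q-1)a},\qquad(q-1)a\leq n\leq qa,$$
which lie in $\cE$.

Suppose now that $U\neq\emptyset$, and set $g=\Delta f$. Let $\pi$ be the $L'$-algebra endomorphism of $\cL$ which annihilates $B_{j,i}$ for $i\geq0$ and fixes it for $i<0$. If $i$ is the largest index such that some $B_{j,i}$ occurs in $f$, then $B_{j,i+1}$ occurs in $g$. Only indices $\leq0$ occur in $g$, so $\pi f=f$. On the other hand $\pi\phi^Mf=0$ for large $M$. Therefore
$$f=-\pi(g+\phi g+\cdots+\phi^{M-1}g).$$
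The algebra generated by $L$, $\cT$ and the $B_{j,i}$ with $i\geq0$ contains $g$ and is stable under $\phi$, by (\ref{sT}) and Proposition \ref{Tprop}. Its image under $\pi$ is $L\cT$. So $f=\sum_{\varepsilon\in\cV}f_\varepsilon\varepsilon$ with $f_\varepsilon\in L$, and
$$g=\sum_\varepsilon(\Delta f_\varepsilon)\varepsilon+\sum_\varepsilon(\phi f_\varepsilon)\Delta\varepsilon.$$
Choose $\varepsilon$ of maximal weight with $f_\varepsilon\neq0$. When we expand the second sum in the family (\ref{indep}), only elements of $\cV$ of smaller weight appear. The coefficient of $s_\emptyset\varepsilon$ in $g$ is thus $P^{-1}\Delta f_\varepsilon$, and it belongs to $\CC_\infty[P,\eta]$. By the first case, $f_\varepsilon\in\CC_\infty[\eta,\kappa]$. We subtract $f_\varepsilon\varepsilon$ from $f$ and conclude by induction on the number of terms.
\end{proof}

\subsection{Limits of iterated sums}

Let $\Theta=\{\theta^{q^i}:i\geq0\}$. Consider a word whose letters are sequences of pairwise disjoint types. Its type is the union of these types. We call it {\em proper} if it is empty or if its first letter has non-empty type.

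\begin{Proposition}\label{limits}
Let $\cB$ be a family of sequences, each of a single type, which tend to zero uniformly on bounded sets. Assume that their germs are local and linearly independent over $\CC_\infty$ modulo $\Delta\cL$. For each $U\subset\Sigma$, let $\cF_U$ be a $\CC_\infty$-linearly independent family of entire functions of $\undt{U}$ which vanish as soon as one of the variables lies in $\Theta$. Then the functions
$$f\cdot\It(\bu)_\infty,\qquad\text{$\bu$ a proper word in $\cB$ of type $V\subset\Sigma$},\quad f\in\cF_{\Sigma\setminus V},$$
are linearly independent over $\CC_\infty$.
\end{Proposition}

\begin{proof}
{\em Step 1.} We replace the basis elements $\prod_{j\in U}b_{i_j}(t_j)$ by the monomials $\prod_{j\in U}Y_{j,i_j}$ in new indeterminates. This is compatible with products of disjoint types. The germs $B_{j,i}=(Y_{j,d+i})_d$ are now algebraically independent over $L'$, and they generate a field $\LL$ of germs. An element of $\LL$ fixed by $\phi$ involves no $B_{j,i}$, so it lies in $\CC_\infty$.

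Suppose that $f\in\LL$ and $\Delta f\in\cL$. As rational functions of the $B_{j,i}$, the elements $f$ and $\phi f$ have the same denominator, so $f$ is a polynomial. The operator $\Delta$ preserves the degree in each family $(B_{j,i})_i$. The components of $f$ which are not multilinear are therefore fixed by $\phi$, hence zero, and $f\in\cL$. Thus $\cB$ is linearly independent modulo $\Delta\LL$.

{\em Step 2.} We show that the germs $\It(\bu)$, for all the words $\bu$ in $\cB$, are linearly independent over $\LL$. This is a standard argument of difference algebra (compare \cite{AS}). Take a non-trivial relation $\sum f_{\bu}\It(\bu)=0$ whose maximal length $r$ is minimal, with as few words of length $r$ as possible. Then $r\geq1$, and we may assume that $f_{a_0\bu_0}=1$ for some word $a_0\bu_0$ of length $r$. Applying $\Delta$ gives
$$\sum_{\bu}\Big(\Delta f_{\bu}+\sum_{a\in\cB}\phi(f_{a\bu})\,a\Big)\It(\bu)=0.$$
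By minimality, all the coefficients vanish. So the $f_{\bu}$ with $\bu$ of length $r$ are constants, and $\sum_af_{a\bu_0}a=-\Delta f_{\bu_0}$. This contradicts Step 1.

{\em Step 3.} Let $h=\sum c_{\bu}\It(\bu)$ be a non-trivial $\CC_\infty$-combination of proper words of type $V\neq\emptyset$. We show that $h_\infty$ does not vanish identically on $\Theta^V$. Suppose that it does. Choose $M$ such that the germs of the letters occurring in $h$ involve only the $B_{j,i}$ with $|i|<M$.

Let $\mathfrak{a}_d\subset\CC_\infty[\undt{V}]$ be the ideal generated by the $b_{d+M}(t_j)$, $j\in V$. It is the ideal of a finite subset of $\Theta^V$. For $d$ large and $m\geq d+2M$ we have $(\Delta h)_m\in\mathfrak{a}_d$, because the first letters have non-empty type. Hence $h_{d+2M}$ agrees with $h_\infty$ on this finite set, and $h_{d+2M}\in\mathfrak{a}_d$.

Let $\pi_M$ be the ring endomorphism which, in the $d$-th term of a sequence, sets $Y_{j,i}=0$ for $i\geq d+M$. We have just shown that the germ $\pi_M\phi^{2M}h$ is zero. The map $\pi_M$ preserves $\cL$. It fixes the germ $\It(\bu)$ for the words $\bu$ of $h$ and for their suffixes. Moreover, $\phi^{2M}\It(\bu)-\It(\bu)$ is an $\cL$-combination of iterated sums of shorter suffixes of $\bu$. So the equation $\pi_M\phi^{2M}h=0$ is an $\LL$-linear relation in which the longest words of $h$ keep their coefficients $c_{\bu}$. This contradicts Step 2.

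{\em Step 4.} Suppose that the functions of the statement satisfy a non-trivial relation. Let $V$ be maximal among the types of the words that occur. We specialize $\undt{V}$ to a point of $\Theta^V$. A term whose word has another type $V'$ disappears, because $\Sigma\setminus V'$ meets $V$. As $\cF_{\Sigma\setminus V}$ is linearly independent, some non-trivial combination of the $\It(\bu)_\infty$ of type $V$ vanishes on $\Theta^V$. If $V\neq\emptyset$, this contradicts Step 3. If $V=\emptyset$, the only proper word is the empty one, and we also have a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{free}}\label{prooffree}

We state the next lemma for a general pair $(\cE,\cI)$, since we use it again in \S\ref{lastsection}.

\begin{Lemma}\label{parts}
Let $\cE$ and $\cI$ be spaces of sequences over a field of scalars, graded by weight and type, which satisfy (\ref{pair}). Assume that $\cE$ is spanned by $1$ and by sequences that vanish at $d=0$. Let $\cB$ be a homogeneous basis of a complement of $\Delta\cE$ in $\cI$. Then every iterated sum with letters in $\cI$ is an $\cE$-combination of products $\It(\bu_0)\It(\bu_1)$, where $\bu_0$ is a word in $\cB$ of empty type and $\bu_1$ is a proper word in $\cB$.
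\end{Lemma}

\begin{proof}
Let $\mathcal{M}_r$ be the $\cE$-span of the $\It(\bu)$, for the words $\bu$ in $\cB$ of length at most $r$. We claim that $\int g\It(\bu)\in\mathcal{M}_{r+1}$ if $g\in\cI$ and $\bu$ has length $r$. This is clear for $g\in\cB$. For $g=\Delta f$ with $f\in\cE$ and $f_0=0$, it follows by induction on $r$ from the summation by parts
$$\int(\Delta f)\It(\bu)=f\It(\bu)-\int(\phi f)\,\Delta\It(\bu),$$
since $(\phi f)\cI\subset\cI$. Hence every iterated sum of length $r$ with letters in $\cI$ lies in $\mathcal{M}_r$.

A word $\bu$ of length $r$ in $\cB$, with letters of disjoint types, factors uniquely as $\bu_0\bu_1$ with $\bu_0$ and $\bu_1$ as in the statement. We expand $\It(\bu_0)\It(\bu_1)$ by sorting the summation indices. The terms in which two indices coincide lie in $\mathcal{M}_{r-1}$, as $\cI\cI\subset\cI$. The other terms are $\It(\bu)$ and iterated sums of words of length $r$ with a shorter prefix of empty type. We conclude by induction on $r$ and on the length of $\bu_0$.
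\end{proof}

We apply the lemma to our pair $(\cE,\cI)$ over $K$. Since $\cS\subset\cI\subset\cS\cH(K)$, the module $\sum_w\cH_{w,\Sigma}(K)$ is generated over $\sum_w\cH_{w,\emptyset}(K)$ by the homogeneous sequences
\begin{equation}\label{generators}
\varepsilon\It(\bu),\qquad\varepsilon\in\cV,\quad\text{$\bu$ a proper word in $\cB$},
\end{equation}
where the types of $\varepsilon$ and $\bu$ are complementary in $\Sigma$. By Proposition \ref{telescope}, the family $\cB$ satisfies the hypotheses of Proposition \ref{limits}.

As $d\to\infty$, the polynomial $v_{k,d}$ tends to an entire function whose zeros are exactly the $\theta^{q^i}$ with $i>-k$. These limits vanish on $\Theta$. They are linearly independent over $\CC_\infty$, as we see by evaluating at $\theta^{1/q},\theta^{1/q^2},\ldots$ in turn. Their multilinear monomials are then also linearly independent. So we can take for $\cF_U$ the family of the $\varepsilon_\infty$, with $\varepsilon\in\cV$ of type $U$. By Proposition \ref{limits}, the limits of the sequences (\ref{generators}) are linearly independent over $\CC_\infty$. Theorem \ref{free} follows.\qed

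\section{Linear relations over $K$ and over $\FF_p$}

\subsection{Three exact sequences}

We set $\cP_{w,U}(R)=\sum_{n\geq0}P^n\cH_{w-n,U}(R)$. Spaces of negative weight are zero.

\begin{Proposition}\label{exact}
With coefficients in $K$, the limit map gives exact sequences
\begin{align}
0\to\cH_{w-q,\Sigma}\xrightarrow{\ \kappa\ }\cH_{w,\Sigma}&\to\cZ_{w,\Sigma}\to0,\label{ex1}\\
0\to\cP_{w-1,\Sigma}\xrightarrow{\ P\ }\cP_{w,\Sigma}&\to\cZ_{w,\Sigma}\to0.\label{ex2}
\end{align}
With coefficients in any subring of $K$, and for $w\geq1$, the map $(g_U)\mapsto\int\sum_Us_Ug_U$ is an isomorphism
\begin{equation}\label{ex3}
\bigoplus_{U\subset\Sigma}\cP_{w-1,\Sigma\setminus U}\xrightarrow{\ \sim\ }\cH_{w,\Sigma}.
\end{equation}
\end{Proposition}

\begin{proof}
The limit maps are surjective by Lemma \ref{change}. Multiplication by $P$ is injective. So is multiplication by $\kappa$, because $\kappa_d\neq0$ for $d\geq1$ and the elements of $\cH$ of positive weight vanish at $d=0$.

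Let $h\in\cH_{w,\Sigma}(K)$ with $h_\infty=0$. Suppose first that $\Sigma=\emptyset$. By (\ref{carry}) and Lemma \ref{reduction} (1), $h$ is congruent modulo $\kappa\cH_{w-q,\emptyset}(K)$ to a combination of the $\Lambda[\cC]$ with $\cC$ reduced. The limits of these sequences are the $\zeta_A(\cC)$, by Lemma \ref{change}. By Theorem \ref{thakurbasis}, the combination is trivial.

For general $\Sigma$ we write $h=\sum_ih_ig_i$, where the $g_i$ are distinct sequences (\ref{generators}) and the $h_i\in\cH(K)$ are homogeneous of empty type. By \S\ref{prooffree}, each $h_i$ has limit zero. It is thus divisible by $\kappa$, and (\ref{ex1}) is exact. Since $P_\infty=0$ and $\kappa\in P\,\cH(K)$, the exactness of (\ref{ex2}) follows.

The map (\ref{ex3}) is surjective by the definition of $\cH$. Suppose that $\sum_Us_Ug_U=0$, and fix $d$. The $d$-th term of $g_U$ has degree less than $d$ in each $t_j$ with $j\notin U$. In the $d$-th term of $s_U$, the coefficient of $\prod_{j\in U}t_j^d$ is $P_d\neq0$. If $U$ were maximal with $(g_U)_d\neq0$, extracting this coefficient from the relation would give a contradiction.
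\end{proof}

\subsection{The case of $K$}

Let $\mathsf{H},\mathsf{P},\mathsf{Z}$ be the generating series of the three families of spaces over $K$. Proposition \ref{exact} gives
\begin{equation}\label{series}
\mathsf{Z}=(1-x^q)\mathsf{H},\qquad\mathsf{Z}=(1-x)\mathsf{P},\qquad\mathsf{H}=1+xe^z\mathsf{P}.
\end{equation}
Hence
$$\frac1{\mathsf{Z}}=\frac1{1-x^q}-\frac{xe^z}{1-x}=\frac{1-\gamma}{1-x^q}.$$
So the dimension of $\cZ_{w,\Sigma}(K)$ is the number of reduced arrays. By Lemma \ref{reduction} (1), the $\lambda[\cC]$ with $\cC$ reduced form a basis, and Theorem \ref{relations} (1) holds.

We order the reduced arrays by increasing depth, and then by decreasing lexicographic order on $(|U_i|)$. By Lemma \ref{change} and Lemma \ref{reduction} (1), the matrix which expresses the reduced $\zeta_A(\cC)$ in this basis is unitriangular. This proves the part of Theorem \ref{main} that concerns $K$.

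\subsection{The case of $\FF_p$}

We view $\FF_p(\ell)\subset K$ as the function field of the projective line $\mathbb{P}^1$ over $\FF_p$, with coordinate $\ell$. Let $R$ be the local ring of a closed point. We set $\kappa_R=\kappa$ if the point is finite, and $\kappa_R=\kappa/\ell$ at infinity. In both cases $\kappa_R$ lies in $\cH(R)$ and in $P\,\cH(R)$.

We claim that (\ref{ex1}), with $\kappa_R$ in place of $\kappa$, and (\ref{ex2}) are exact over $R$. The $R$-module $\cH_{w,\Sigma}(R)/\kappa_R\cH_{w-q,\Sigma}(R)$ is generated by as many elements as there are reduced arrays. At a finite point, this follows from (\ref{carry}) and Lemma \ref{reduction} (1). At infinity, $[\cC;\ell^{-1}\alpha_i-\beta_i]$ reduces to $-[\cC;\beta_i]$ modulo the maximal ideal, and we use (\ref{carry}), Lemma \ref{reduction} (2) and Nakayama's lemma. The limits of these generators span $\cZ_{w,\Sigma}(K)$, so they are linearly independent. This proves the claim for (\ref{ex1}), and (\ref{ex2}) follows as before.

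Let $W$ be one of the $\FF_p$-spaces $\cH_{w,\Sigma}(\FF_p)$, $\cP_{w,\Sigma}(\FF_p)$, $\cZ_{w,\Sigma}(\FF_p)$. Let $\widetilde W$ be the subsheaf of the constant sheaf $\FF_p(\ell)W$ generated by $W$ over $\mathcal{O}_{\mathbb{P}^1}$. Its stalks are the modules $RW$. It is a vector bundle generated by global sections, hence a sum of line bundles $\mathcal{O}(n)$ with $n\geq0$. In particular,
$$H^1(\widetilde W(-1))=0,\qquad\dim H^0(\widetilde W)=\operatorname{rk}\widetilde W+\deg\widetilde W.$$
By the claim, (\ref{ex2}) and (\ref{ex3}) hold for these bundles, and (\ref{ex1}) becomes
\begin{equation}\label{ex4}
0\to\widetilde{\cH}_{w-q,\Sigma}(-1)\to\widetilde{\cH}_{w,\Sigma}\to\widetilde{\cZ}_{w,\Sigma}\to0.
\end{equation}

We show by induction on $w$ that the inclusion $W\subset H^0(\widetilde W)$ is an equality for the three spaces. This is clear for $w=0$. If it holds in weight $w-1$, it holds for $\cH_{w,\Sigma}$ by (\ref{ex3}). It then holds for $\cZ_{w,\Sigma}$ by (\ref{ex4}) and the vanishing of $H^1$. Finally it holds for $\cP_{w,\Sigma}$ by (\ref{ex2}).

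It remains to compute the degrees. The invariant $\operatorname{rk}+\delta\deg$, with values in $\ZZ[\delta]/(\delta^2)$, is additive in exact sequences. Twisting by $\mathcal{O}(-1)$ multiplies it by $1-\delta$. Its generating series therefore satisfy (\ref{series}) with $x^q$ replaced by $x^q(1-\delta)$. For the bundles $\widetilde{\cZ}_{w,\Sigma}$ we find
$$\Big(\frac1{1-x^q(1-\delta)}-\frac{xe^z}{1-x}\Big)^{-1}=\frac{1-x^q}{1-\gamma}+\delta\,\frac{x^q}{(1-\gamma)^2}.$$
Adding ranks and degrees, we obtain the generating series of the spaces $\cZ_{w,\Sigma}(\FF_p)$:
$$\frac{1-x^q}{1-\gamma}+\frac{x^q}{(1-\gamma)^2}=\frac1{1-\gamma}+\frac{x^q\gamma}{(1-\gamma)^2}.$$
This series counts the almost reduced arrays, so Lemma \ref{reduction} (3) gives parts (2) and (3) of Theorem \ref{relations}. Theorems \ref{main} and \ref{relations} are proved.\qed

\section{Linear relations over $K(\undt{\Sigma})$ when $|\Sigma|<q$}\label{lastsection}

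We prove Theorem \ref{few}. We assume that $|\Sigma|<q$, and we allow scalars in $F=K(\undt{\Sigma})$, regarded as having empty type. Here $T=1$, so $s_U=PB_U$ with $B_U=\prod_{j\in U}B_j$. Let $\xi=(\theta-\theta^{q^d})_d$ and $\rho_j=\xi PB_j$. We have
$$\phi\xi=\ell+\xi^q,\qquad\phi(\xi P)=P,\qquad\phi B_j=(t_j-\theta+\xi)B_j,\qquad\ell\eta=\xi^qP^{q-1}.$$
It follows that $\rho_j=(t_j-\theta)\int s_{\{j\}}$. Its limit $(t_j-\theta)\zeta_A(1;\sigma_{\{j\}})$ is not zero, and it vanishes on $\Theta$ because of the factor $B_j$.

\subsection{A second pair $(\cE,\cI)$}

Let $\cA$ be the $F$-algebra generated by $\cS$, $\eta$ and the $\rho_j$, and let now $\cI=\cS\cA$, which is contained in $\cS\cH(F)$. In weight $n$ and type $U$, with $u=|U|$, a basis of $\cA$ is formed by the monomials
\begin{equation}\label{monomials}
\xi^kP^nB_U,\qquad k=qa+b,\quad a\geq0,\quad0\leq b\leq u,\quad(q-1)k\leq qn-u.
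\end{equation}
Indeed, set $n'=n-(q-1)a-b$. Then $qn-u-(q-1)k=qn'-(u-b)$, and $0\leq u-b<q$. So the last inequality in (\ref{monomials}) is strict exactly when $n'\geq1$. In that case the monomial is the product of $(\ell\eta)^a$, of $b$ factors $\rho_j$ and of an element of $\cS$, and these monomials span $\cI$. The cases of equality are the monomials $(\ell\eta)^a\prod_{j\in U}\rho_j$.

Let now $\cE$ be the subalgebra spanned by the monomials (\ref{monomials}) with $k\geq n$. It contains the cases of equality. For $k\geq n$ we have
$$\phi(\xi^kP^nB_U)=(\ell+\xi^q)^{k-n}\prod_{j\in U}(t_j-\theta+\xi)\,P^nB_U.$$
The polynomial in $\xi$ on the right is monic, and its exponents have remainder at most $u$ modulo $q$. Its degree $q(k-n)+u$ is less than $k$, except in the cases of equality, where it is $k$. Hence $\Delta\cE\subset\cI$, and (\ref{pair}) holds. The elements of $\cE$ of positive weight vanish at $d=0$, so $\Delta$ is injective on them. We choose a set $\cB$ of monomials (\ref{monomials}) which is a basis of a complement of $\Delta\cE$ in $\cI$.

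\begin{Lemma}\label{enlarged}
Let $\cB'$ be the family of the products of an element of $\cB$, of any type $U$, by a monomial in $\undt{U}$. Then $\cB'$ satisfies the hypotheses of Proposition \ref{limits}.
\end{Lemma}

\begin{proof}
These sequences tend to zero. They are local, since $\xi\in L'$ and $t_jB_{j,i}\in B_{j,i+1}+L'B_{j,i}$. Suppose that $f\in\cL_U$ and that $\Delta f$ is a $\CC_\infty$-combination of elements of $\cB'$. It suffices to show that $f\in\CC_\infty(\undt{\Sigma})\cE$.

As in Proposition \ref{telescope}, we separate the powers of $P$. We may then write $f=Q(\xi)P^nB_U$ and $\Delta f=Q_1(\xi)P^nB_U$, where $Q$ is a rational function of some $\xi^{1/q^m}$ over $\CC_\infty(\undt{U})$. We have
$$Q(\ell+\xi^q)\prod_{j\in U}(t_j-\theta+\xi)=(\ell+\xi^q)^n(Q(\xi)+Q_1(\xi)).$$
As before, this equation shows that $Q$ is a rational function of $\xi$.

To locate the poles of $Q$ we use the coordinate $\theta-\xi$, on which $\phi$ acts as the $q$-th power. A pole of order $m$ at $c$ forces a pole at $c^{1/q}$ of order at least $qm-1$, and at least $qm$ if $c^{1/q}$ is none of the $t_j$. The finite set of poles is thus stable under $q$-th roots, so it consists of elements algebraic over $\FF_q$. The orders would then be unbounded. Hence $Q$ is a polynomial.

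Comparing degrees gives $(q-1)\deg Q\leq qn-u$. The polynomial $(\ell+\xi^q)^n$ divides $Q(\ell+\xi^q)$, so $\xi^n$ divides $Q$. Dividing the equation by $(\ell+\xi^q)^n$, we see that the exponents of $Q$ have remainder at most $u$ modulo $q$. Thus $f\in\CC_\infty(\undt{\Sigma})\cE$.
\end{proof}

\subsection{End of the proof of Theorem \ref{few}}

The elements of $\cI$ tend to zero. By Lemma \ref{parts}, the space $\cZ_{w,\Sigma}(F)$ is therefore spanned by the limits of the products of weight $w$
\begin{equation}\label{lastbasis}
\eta^a\It(\bu_0)\cdot\Big(\It(\bu_1)\prod_{j\in\Sigma\setminus V}\rho_j\Big),
\end{equation}
where $\bu_0$ is a word in $\cB$ of empty type and $\bu_1$ is a proper word in $\cB$ of type $V$.

We count these products modulo $z^q$. The monomials $\eta^a\prod_j\rho_j$ form a basis of $\cA/\cI$, and their generating series is $\Pi=e^{xz}/(1-x^{q-1})$. A basis of $\cA/\cE$ is given by the monomials with $k<n$, for which the last inequality in (\ref{monomials}) always holds. Their generating series is
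$$\Omega=\sum_{u\geq0}\frac{x(1+x+\cdots+x^u)}{(1-x)(1-x^q)}\,\frac{z^u}{u!}=\frac{x(e^z-xe^{xz})}{(1-x)^2(1-x^q)}.$$
So $\cB$ has generating series $1+\Omega-\Pi$, and the products (\ref{lastbasis}) have generating series $\Pi/(\Pi-\Omega)$. This is the series in Theorem \ref{few}.

It remains to prove that their limits are linearly independent over $F$. For $z=0$ the series equals $(1-x^q)/(1-x-\cdots-x^q)$. By Theorem \ref{thakurbasis}, the limits of the $\eta^a\It(\bu_0)$ of a given weight thus form a $K$-basis of the span of Thakur's values of that weight. They lie in $\CC_\infty$, so they remain linearly independent over $F$.

Finally, we apply Proposition \ref{limits} to the family $\cB'$ of Lemma \ref{enlarged}. We take for $\cF_U$ the products of $\prod_{j\in U}(\rho_j)_\infty$ by the monomials in $\undt{U}$. A monomial in $\undt{\Sigma}$ splits uniquely among the letters of $\bu_1$ and the set $\Sigma\setminus V$. Hence the limits of the bracketed factors in (\ref{lastbasis}) are linearly independent over $\CC_\infty[\undt{\Sigma}]$. The limits of the products (\ref{lastbasis}) therefore form a basis of $\cZ_{w,\Sigma}(F)$.\qed

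\begin{thebibliography}{99}

\bibitem{AS} J. Ablinger and C. Schneider, {\em Algebraic independence of sequences generated by (cyclotomic) harmonic sums}, arXiv:1510.03692.

\bibitem{CCM} C.-Y. Chang, Y.-T. Chen and Y. Mishiba, {\em On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi 11 (2023).

\bibitem{GP} O. Gezmi\c{s} and F. Pellarin, {\em Trivial multiple zeta values in Tate algebras}, Int. Math. Res. Not. (2022); arXiv:2008.07144.

\bibitem{GOS} D. Goss, {\em Basic structures of function field arithmetic}, Springer, 1996.

\bibitem{HU} J. Hu, {\em On the $\FF_q$-linear relations among multiple zeta values in positive characteristic}, arXiv:2611.23413.

\bibitem{HHLL} J. Hu, H. Huang, L. Lai and K. Li, {\em $\FF_q$-linear relations among Thakur's multiple zeta values in positive characteristic}, arXiv:2608.26636.

\bibitem{IKLNP} B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac and L. H. Pham, {\em Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi 12 (2024); arXiv:2205.07165.

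\bibitem{IKN} B.-H. Im, H. Kim and T. Ngo Dac, {\em The threshold for linear independence of multiple zeta values in positive characteristic}, arXiv:2604.25451.

\bibitem{LND} H. H. Le and T. Ngo Dac, {\em On identities for zeta values in Tate algebras}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{LN} K. N. Le and K. H. Nguyen, {\em On a conjecture of Gezmis and Pellarin}, arXiv:2306.12948.

\bibitem{ND} T. Ngo Dac, {\em On Zagier--Hoffman's conjectures in positive characteristic}, Ann. of Math. (2) 194 (2021), 361--392.

\bibitem{PEL3} F. Pellarin, {\em A note on multiple zeta values in Tate algebras}, arXiv:1601.07348.

\bibitem{PEL} F. Pellarin, {\em A sum-shuffle formula for zeta values in Tate algebras}, arXiv:1609.08873.

\bibitem{THA} D. S. Thakur, {\em Relations between multizeta values for $\FF_q[t]$}, Int. Math. Res. Not. (2009).

\bibitem{TOD} G. Todd, {\em A conjectural characterization for $\FF_q(t)$-linear relations between multizeta values}, J. Number Theory 187 (2018).

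\end{thebibliography}

\end{document}
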